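\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\dif}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Jones}{\mathbb{J}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mC}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Res}{\mathrm{Res}}

\title{Categorifying the colored Jones polynomial at a root of unity:\\ a short proof and a correction}
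\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qi, Robert, Sussan and Wagner assign a finite-dimensional $p$-complex to a colored braid. Their main theorem states that it is a framed link invariant categorifying the colored Jones polynomial at a $2p$th root of unity. We give a short proof, over the integers and for all colors and primes, after one correction: the Cautis differential must be counted once on each link component, rather than once on each braid strand.

Without this correction the statement is false, and we give a counterexample for every odd $p$. The same proof shows that the uncorrected object depends only on the framed link and on the number of strands in each component.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Witten--Reshetikhin--Turaev invariants of $3$-manifolds are assembled from colored Jones polynomials at roots of unity. Khovanov \cite{Kh} proposed to categorify such values by $p$-complexes, which are graded vector spaces in characteristic $p$ with an operator $\dif$ satisfying $\dif^p=0$.

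Following this proposal, Qi, Robert, Sussan and Wagner \cite{QRSW} attach three objects to a colored braid $\beta$. The first is a $\Z[\dif]$-module $\mC'(\beta)$, obtained from the Hochschild homology of a Rickard complex by imposing the Cautis differential. The second is the $p$-complex $\mC^\dif(\beta)$, the reduction modulo $p$ of the free part of $\mC'(\beta)$. The third is its image $\mH^\dif_/(\beta)$ in the stable category. Their main result \cite[Theorem 6.6 and Proposition 6.7]{QRSW} says that these are framed link invariants, that the last two are finite-dimensional, and that the Euler characteristic is the colored Jones polynomial.

The purpose of this paper is to simplify the proof. In doing so we found that one definition has to be changed. The Cautis differential is a sum $\iota_1+\dots+\iota_r$ with one term for each strand. Undoing a stabilization does not remove the term of the last strand, but adds it to the term of the neighboring strand. We therefore allow the differential $w_1\iota_1+\dots+w_r\iota_r$ for any integer \emph{weights} $w_i$. The \emph{total weight} of a link component is the sum of the weights of its strands.

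\begin{thm*}[Theorem \ref{thm:main} and Proposition \ref{prop:euler}]
Let $L$ be the closure of a colored braid $\beta$, and let $p$ be a prime. The bigraded objects $\mC'(\beta;w)$, $\mC^\dif(\beta;w)$ and $\mH^\dif_/(\beta;w)$ depend only on the colored, oriented, framed link $L$ and the total weights of its components. If the total weights are positive, the last two are finite-dimensional, and the Euler characteristic of $\mH^\dif_/(\beta;w)$ is the colored Jones polynomial of $L$ at a $2p$th root of unity.
\end{thm*}

Give weight $1$ to one strand of each component and weight $0$ to the others. The resulting objects have every property asserted in the main theorem of \cite{QRSW}. They agree with the objects defined there when $\beta$ is a pure braid. The $p$-complexes also agree whenever all components have the same number of strands and this number is prime to $p$ (Corollary \ref{cor:compare}).

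The definition printed in \cite{QRSW} is the case $w=(1,\dots,1)$, in which the total weights count strands. For that definition we prove invariance only among braids with the same strand counts. \emph{The unrestricted statement is false}: the braids $\sigma_1^2$ and $\sigma_1^2\sigma_2\sigma_3^{-1}\sigma_4\sigma_5^{-1}$ close to the same framed Hopf link, and their slash cohomologies differ for every odd $p$ (Proposition \ref{prop:counter}).

\subsection{Colored Jones categorifications}

The differential is due to Cautis \cite{Ca}, and its rational homology was developed in \cite{QRS,RW}. The operator $\dif$ comes from the Witt algebra action of \cite{KR}, and the uncolored root of unity theory from \cite{QS}. A different categorification at roots of unity, built on colored Khovanov homology, appears in \cite{QRSW2}. Robert and Wagner \cite{RW} asked whether their theory works over $\Z$. Marino \cite[Example 6.4]{Ma} found by computer that its $\mathfrak{gl}_1$ version over $\mathbb{F}_3$ distinguishes three braid presentations of the unknot. This is the closest precedent we know for our counterexample.

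The proof in \cite{QRSW} treats the uncolored case first. It then constructs equivariant forkslides, twist slides and forktwists in a relative homotopy category, and argues by induction on the colors. The recent work \cite{GR} on $\mathfrak{gl}_N$-homology follows the same strategy. We replace these steps by three observations.
\begin{enumerate}
\item A Rickard complex is an exterior algebra with differential $1\wedge-$. One short exact sequence then gives the only forkslide we need, and we need it only non-equivariantly.
\item Rickard complexes are invertible, so their homotopy equivalences automatically commute with $\dif$ up to homotopy. Invertibility also makes twists and weights slide along strands.
\item In a stabilization, the terms of a crossing have depth equal to the length of the complex. This gives the second Markov move for all colors and both signs at once.
\end{enumerate}

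Several ingredients are borrowed. Lemma \ref{lem:wedge} is a form of the determinantal formula of Laksov and Thorup \cite{LT}. The comparison with permutation bimodules is Rouquier's \cite{Ro}. Over a field, the colored braid relations and forkslides are known \cite{CK,HRW}; we prove them because we need them over $\Z$. Our forkslide uses the same contractible complex as \cite[Section 5.3]{QRSW}, and the passage from cables to colors is a version of the blisting argument in that paper. The use of small endomorphism rings goes back to Bar-Natan \cite{BN}. Partial traces and complexes over a derived category are used as in Hogancamp \cite{Ho}, and the depth argument is an easy case of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

Apart from standard algebra, the proof relies on Markov's theorem and, for the Euler characteristic only, on Soergel's categorification of the Hecke algebra. No result of \cite{QRSW} is used.

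\subsection{Perspectives}

We do not decide whether the slash cohomology as printed in \cite{QRSW} is invariant for $p=2$, or for knots when $p$ divides the number of strands. We neither use nor examine the non-equivariant rational invariance theorems of \cite{Ca,QRS,RW}.

\subsection{Outline}

Section \ref{sec:background} fixes notation, and Section \ref{sec:soergel} describes Rickard complexes as exterior algebras. Section \ref{sec:moves} contains the braid relations and the sliding of twists and weights. The main theorem is proved in Section \ref{sec:main}, and the counterexample is computed in Section \ref{sec:hopf}.

\section{Background}\label{sec:background}

\subsection{On $p$-complexes}

Let $H'=\Z[\dif]$ and $H=\Fp[\dif]/(\dif^p)$, with $\deg\dif=2$. A \emph{$p$-complex} is a graded $H$-module. A finite-dimensional $p$-complex is the direct sum of a free module and a module with no free summand. The latter is its \emph{slash cohomology} $\mH_/$, and it determines the image of the $p$-complex in the stable category. The class of this image in the Grothendieck ring is the graded dimension modulo $1+q^2+\dots+q^{2p-2}$ \cite{Kh}. We write $q^k$ for an upward shift of the grading by $k$.

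\subsection{Relative Hochschild homology}\label{sec:HH}

Let $A=\Z[y_1,\dots,y_n]$ and $A'$ be graded polynomial rings, each with a derivation $\dif$ of degree $2$. A bimodule is \emph{equivariant} if it has an operator $\dif$ satisfying the Leibniz rule on both sides. To \emph{twist} it by an element $\ell$ of degree $2$ is to replace $\dif$ by $\dif+\ell$. Maps are not assumed to be equivariant. The symbol $\simeq$ denotes a homotopy equivalence of complexes of graded bimodules, and Koszul signs are understood throughout.

Hochschild homology $\HH(M)$ is computed by the complex $\K(M)=M\otimes\Lambda(\theta_1,\dots,\theta_n)$ with $\delta\theta_k=y_k-y_k'$, where a prime indicates the right action. This comes from the Koszul resolution of $A$, which we denote by $\K_A$. For $v\in\Der(A)$, put
\[
\iota_v=\sum_k v(y_k)\frac{\partial}{\partial\theta_k}.
\]
We use the following standard facts.
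\begin{enumerate}
\item[(H1)] The algebra $\Ext_{A\otimes A}(A,A)$ is the exterior algebra on $\Der(A)$. The class of $v$ is represented by $\iota_v$, and acts on $\HH(M)$ by the cap product.
\item[(H2)] Let $M$ be an $(A,A')$-bimodule which is projective on each side. Then $\K_A\otimes_AM$ and $M\otimes_{A'}\K_{A'}$ are projective resolutions of $M$ over $A\otimes A'$. They give a \emph{left action} $\iota_v$ of $\Der(A)$ and a \emph{right action} $\iota'_{v'}$ of $\Der(A')$ by classes in $\Ext^1(M,M)$. These classes supercommute with all $\Ext$ classes between such bimodules. For $M=A$ the two actions agree.
\item[(H3)] If $N$ is an $(A',A)$-bimodule, the two resolutions give
\[
\HH(M\otimes_{A'}N)\cong\Tor^{A\otimes A'}(M,N)\cong\HH(N\otimes_AM).
\]
The cap products on the outer terms correspond to the left and right actions on $M$. For $N=A=A'$ the two actions on $\Tor$ agree.
\item[(H4)] The operator $\dif$ lifts to projective resolutions, uniquely up to linear homotopy. It therefore acts on $\Tor$ and $\Ext$ of equivariant bimodules, and satisfies the Leibniz rule for all products. It sends the class $\iota_v$ to $\iota_{[\dif,v]}$.
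\end{enumerate}

\section{Soergel bimodules and $H'$-structure}\label{sec:soergel}

\subsection{Polynomial algebras and Soergel bimodules}

Let $A_a=\Z[x_1,\dots,x_a]^{S_a}$, with $\deg x_k=2$ and $\dif x_k=x_k^2$. We write $A_a=\Z[P]$, meaning the polynomial ring on the coefficients of $P(z)=\prod_k(z-x_k)$, and $e_1(P)=\sum_kx_k$. Capital letters $P,Q,U,V,W,G$ denote monic polynomials in $z$. An equation between them stands for the equations between their coefficients.

To colors $a_1,\dots,a_r$ we attach the ring $A=\Z[P_1,\dots,P_r]$, where $\deg_zP_i=a_i$. Strands of color $0$ can be erased, so we assume $a_i\geq1$. Then $\dif=\xi_1+\dots+\xi_r$, where $\xi_i$ acts only on $P_i$. The $\xi_i$ commute with $\dif$. We abbreviate $\iota_i=\iota_{\xi_i}$ and $\iota_w=\sum_iw_i\iota_i$.

On a bimodule, the $P_i$ act on the left, or top, and the $Q_i$ act on the right, or bottom. Vertical composition is written $\otimes$, and juxtaposition is written $\boxtimes$. The \emph{merge} bimodule $m_{a,b}$ is $A_a\otimes A_b$, with $A_{a+b}$ acting on the left and $A_a\otimes A_b$ on the right. The \emph{split} bimodule $s_{a,b}$ has the two sides exchanged. Both are free of finite rank on each side.

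Put $M^\vee=\Hom_A(M,A)$, formed with the left action. This duality reverses vertical composition of such bimodules. We have $s_{a,b}^\vee=m_{a,b}$. Also $m_{a,b}^\vee\cong q^{-2ab}s_{a,b}$, because $A_{a+b}\subset A_a\otimes A_b$ is a Frobenius extension.

\subsection{Rickard complexes}

For a commutative ring $S$ and $P,Q\in S[z]$, define the cochain complex
\[
\Lambda_S(P,Q)=\Big(\Lambda_S^\bullet\big(S[z]/(P,Q)\big),\ 1\wedge-\Big).
\]
It commutes with base change. If $P'$ divides $P$, there is a natural chain map $\Lambda_S(P,Q)\to\Lambda_S(P',Q)$.

\begin{lem}\label{lem:wedge}
Let $W$ be a generic monic polynomial of degree $j$. Then $\Lambda^j_S(P,Q)$ is free of rank one, with generator $z^{j-1}\wedge\dots\wedge z\wedge1$, over the ring $S[W]/(W\mid P,\ W\mid Q)$.
\end{lem}

\begin{proof}
Write $W=\prod_{k=1}^j(z-z_k)$. Antisymmetrizing and dividing by the Vandermonde determinant identifies $\Lambda^j_SS[z]$ with $S[W]$. The wedge $f_1\wedge\dots\wedge f_j$ goes to the determinant of the remainders of the $f_i$ modulo $W$.

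The span of the wedges with $f_1\in(P,Q)$ is stable under symmetric polynomials in the $z_k$, so it is an ideal. By expanding the determinant, it lies in the ideal generated by the coefficients of the remainders of $P$ and $Q$. It contains these coefficients, as one sees by taking $f_2,\dots,f_j$ to be monomials of degree less than $j$.
\end{proof}

\begin{lem}\label{lem:rho}
Suppose that $P_1P_2=Q_1Q_2$ in $S[z]$.
\begin{enumerate}
\item If $\deg P_1=\deg Q_2$, then $\Lambda_S(P_2,Q_2)\cong\Lambda_S(P_1,Q_1)$.
\item If $\deg P_1=\deg Q_2-1$, then $\Lambda_S(P_2,Q_2)$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=P_1/Q_2=Q_1/P_2\in S((z^{-1}))$. In the first case, send $f$ to the polynomial part of $f\rho$. This is a unitriangular automorphism of $S[z]$. It fixes $1$ and maps the ideal $(P_2,Q_2)$ onto $(Q_1,P_1)$.

In the second case, send $f$ to the coefficient of $z^{-1}$ in $f\rho$. This linear form kills $(P_2,Q_2)$ and sends $1$ to $1$. Contraction with it is a null-homotopy of the identity.
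\end{proof}

\begin{defn}\label{def:rickard}
Let $B_{a,b}=\Z[P_1,P_2,Q_1,Q_2]/(P_1P_2=Q_1Q_2)$, where $P_1,Q_2$ have degree $a$ and $P_2,Q_1$ have degree $b$. The \emph{Rickard complexes} are
\[
T^+_{a,b}=q^{-3ab}\Lambda_{B_{a,b}}(P_2,Q_2),\qquad T^-_{a,b}=(T^+_{b,a})^\vee.
\]
Here $\deg z=2$, and $\dif$ acts as a derivation with $\dif z=z^2$. The ideal $(P_2,Q_2)$ is stable, since $\dif P=(z\deg P+e_1(P))P$. For a colored braid word $\beta$, let $\cS(\beta)$ be the vertical composition of the complexes of its crossings.
\end{defn}

By Lemma \ref{lem:wedge}, the $j$th term of $T^+_{a,b}$ is a shift of
\begin{equation}\label{eq:ladder}
C_j=\Z[P_1,Q_1,U,V,W]/(P_1U=Q_1V),\qquad P_2=WU,\quad Q_2=WV,\quad\deg W=j,
\end{equation}
for $0\le j\le\min(a,b)$. This is the usual ladder bimodule, a composition of two merges and two splits. In particular it is free on each side, and the terms of $T^-_{a,b}$ are shifts of the same ladders.

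The positive complexes have two symmetries. The \emph{flip} exchanges top and bottom, and the \emph{mirror} reverses the order of the strands. Each sends $T^+_{a,b}$ to $T^+_{b,a}$ as a complex of bimodules. For the mirror this is Lemma \ref{lem:rho}(1).

\begin{rem}\label{rem:conventions}
These are the complexes of \cite[Section 3.6]{QRSW}. Indeed, under Lemma \ref{lem:wedge} the map $1\wedge-$ is, up to sign,
\[
g\longmapsto\sum_k\frac{g(z_1,\dots,\widehat{z_k},\dots,z_{j+1})}{\prod_{i\ne k}(z_k-z_i)},
\]
which is the differential used there. Moreover $\dif$ multiplies $z^{j-1}\wedge\dots\wedge1$ by $(j-1)e_1(W)$, which is the green dot used there.

As a complex of bimodules, the negative Rickard complex is the dual of the positive one. Its green dots in \cite{QRSW} twist $\mH^0$ by $-be_1(P_1)-ae_1(P_2)$. The same holds for our $T^-_{a,b}$ by Proposition \ref{prop:braid}, and Corollary \ref{cor:rigid} shows that only this twist matters.

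Finally, the overall shift of $T^\pm_{a,b}$ printed there differs from ours by $q^{\pm(ab-1)}$. We use the shift which gives forkslides degree zero. The total difference is determined by the colored framed link, and is trivial when all colors are $1$.
\end{rem}

\section{Braid diagram moves}\label{sec:moves}

\subsection{The forkslide isomorphism}

\begin{prop}\label{prop:fork}
For $a,b\geq1$,
\[
T^+_{a,b+1}\otimes(m_{1,b}\boxtimes1)\simeq(1\boxtimes m_{1,b})\otimes(T^+_{a,1}\boxtimes1)\otimes(1\boxtimes T^+_{a,b}).
\]
\end{prop}

\begin{proof}
The shifts on the two sides agree, so we omit them. Let the top variables be $(P_1,P_2)$ and the bottom variables be $(z-u,Q,Q_2)$. The left side is $D=\Lambda_S(P_2,Q_2)$, where $S$ is generated by these variables with the relation $P_1P_2=(z-u)QQ_2$. Put $\pi=P_1(u)$.

The right side has additional variables $v,P,G$, subject to
\[
P_2=(z-v)P,\qquad P_1\cdot(z-v)=(z-u)G,\qquad GP=QQ_2.
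\]
Eliminating $P$ and $G$ gives the ring $S'=S[v]/(P_2(v),\pi\cdot(v-u))$. By Lemma \ref{lem:rho}(1), $T^+_{a,1}$ is the projection from $B_{a,1}$ to $B_{a,1}/\pi$. So the right side is the two-column complex $D'\to D'/\pi$, where $D'=\Lambda_{S'}(P,Q_2)$.

The natural map $D\to D'$ gives a sequence of complexes
\begin{equation}\label{eq:fork}
0\longrightarrow D\longrightarrow D'\oplus D/\pi\longrightarrow D'/\pi\longrightarrow0.
\end{equation}
We claim that it is split exact in each degree $j$. Regard $D^j$ as a ring by Lemma \ref{lem:wedge}, with $P_2=WU$ and $Q_2=WV$. Then $P_1U=(z-u)QV$, so that $\pi U(u)=0$. Also
\[
D'^j=D^j[v]/\big(U(v),\ \pi\cdot(v-u)\big).
\]
If $U=1$, then $D'^j=0$ and $\pi=0$ in $D^j$, and the claim is clear. Otherwise let $n=\deg U$. The ring $D^j[v]/(U(v))$ has basis $(v-u)^k$ for $0\le k<n$. Since $\pi U(u)=0$, the span of the elements $\pi\cdot(v-u)^k$ with $1\le k<n$ is an ideal. Hence $D'^j\cong D^j\oplus(D^j/\pi)^{n-1}$, and the claim follows.

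Over $S/\pi$ we have $P_1=(z-u)P_0$ and $P_0P_2=QQ_2$. Thus $D/\pi$ is contractible by Lemma \ref{lem:rho}(2), and \eqref{eq:fork} gives the proposition.
\end{proof}

Let $R\supset A$ be the polynomial ring in all the variables $x_k$. Write $m$ for $R$ as an $(A,R)$-bimodule, and $s$ for $R$ as an $(R,A)$-bimodule. These merge or split every strand completely.

\begin{cor}\label{cor:cable}
For every colored braid word $\beta$, we have $\cS(\beta)\otimes m\simeq m\otimes\cS(\widetilde\beta)$, where $\widetilde\beta$ is a word for the uncolored cable of $\beta$.
\end{cor}

\begin{proof}
For a positive crossing, iterate Proposition \ref{prop:fork} and its mirror. Flipping the result gives $s\otimes\cS(\beta)\simeq\cS(\widetilde\beta)\otimes s$. The dual of this is the statement for a negative crossing. Now compose.
\end{proof}

\subsection{Braid relations}

Let $\beta$ be a colored braid word, so that $X=\cS(\beta)$ is a complex of $(A,A')$-bimodules. Denote by $i'$ the bottom position of the strand with top position $i$. The \emph{permutation bimodule} $A_\beta$ is $A$, with $Q_{i'}$ acting as $P_i$.

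\begin{prop}\label{prop:braid}
\begin{enumerate}
\item The cohomology of $X$ lies in degree $0$, and is a shifted and twisted copy of $A_\beta$. A crossing of sign $\pm$ between strands $i$ and $k$ contributes the shift $q^{\mp a_ia_k}$ and the twist $\pm(a_ke_1(P_i)+a_ie_1(P_k))$. In particular, the equivariant bimodule $\mH^0(X)$ depends only on the braid.
\item There are chain maps $A_\beta\xrightarrow{\gamma}X\xrightarrow{\gamma'}A_\beta$ whose composite is multiplication by a nonzero polynomial.
\item Up to homotopy equivalence, $X$ depends only on the braid. In particular, $X$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
A bounded complex of free modules with free cohomology splits. So the cohomology of duals and of compositions can be computed factor by factor, and it suffices to prove (1) and (2) for $T^+_{a,b}$.

Let $B=B_{1,1}$. The complex $T=T^+_{1,1}$ is the multiplication map $\mu\colon B\to R$, shifted by $q^{-3}$. It is onto, and its kernel is a permutation bimodule generated by $x_2-x_2'$. By Corollary \ref{cor:cable}, the cohomology of $T^+_{a,b}\otimes m$ is therefore a permutation bimodule shifted by $q^{-ab}$. Since $R$ is free over $A'$, the cohomology of $T^+_{a,b}$ lies in degree $0$ and is killed by $P_1-Q_2$ and $P_2-Q_1$. It is graded projective over $A'$, hence free, and its graded rank is $q^{-ab}$.

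The kernel of $B_{a,b}\to B_{a,b}[z]/(P_2,Q_2)$ is thus generated by one element of degree $2ab$. It contains the resultant $\Res(P_2,Q_2)$, which has this degree. The quotient map $\gamma'\colon B_{a,b}\to A_\beta$ sends this resultant to the primitive polynomial $\Res(P_2,P_1)$. Hence the resultant is a generator, and it defines $\gamma$. From $\dif(x-y)=(x+y)(x-y)$ we get the twist $be_1(P_1)+ae_1(P_2)$. This proves (1) and (2).

We first prove (3) in the uncolored case. Both maps $\mu\otimes1$ and $1\otimes\mu$ from $B\otimes B$ to $B$ are split surjections, and $B^\vee$ is a shift of $B$. So in each of the three-term complexes $T\otimes T^\vee$ and $T^\vee\otimes T$, the last map is split surjective and, dually, the first is split injective. Each is homotopy equivalent to its cohomology, which is $R$ by (1).

On three strands, put $Y=T_1\otimes T_2$, where the subscripts give positions. We have $B=s_{1,1}\otimes m_{1,1}$. Proposition \ref{prop:fork} and its flipped mirror give
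\[
Y\otimes B_1\simeq(1\boxtimes s_{1,1})\otimes T^+_{1,2}\otimes(m_{1,1}\boxtimes1)\simeq B_2\otimes Y.
\]
Conjugation by $Y$ is a triangulated equivalence which sends $B_1$ to $B_2$ and $R$ to $R$. The group of degree zero maps $B_i\to R$ is $\Z\mu$. So conjugation sends $\mu$ to $\pm\mu$, and $T_1$ to $T_2$. This is the third Reidemeister move. Distant crossings clearly commute.

Now let $\beta$ be a colored word for the trivial braid. By Corollary \ref{cor:cable} and the uncolored case, $X\otimes m\simeq m$. Since $A$ is a direct summand of the $A$-module $R$, the complex $X$ is a homotopy retract of a bimodule in degree $0$. Hence $X\simeq\mH^0(X)\cong A$. Applying this to $\beta_1\beta_2^{-1}$ and $\beta_2^{-1}\beta_2$ proves (3).
\end{proof}

\subsection{Sliding twists and weights}

\begin{cor}\label{cor:rigid}
Let $X$ and $X'$ come from words for the same colored braid.
\begin{enumerate}
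\item A chain map of bimodules $X\to X'$ which vanishes on $\mH^0$ is null-homotopic.
\item The coefficients of $P_i-Q_{i'}$ act null-homotopically on $X$.
\item Every homotopy equivalence $f\colon X\to X'$ commutes with $\dif$ up to a bimodule homotopy. This remains true if $\dif$ is replaced on $X'$ by another equivariant structure with the same action on $\mH^0$.
\end{enumerate}
\end{cor}

\begin{proof}
As $X$ is invertible, its endomorphism ring in the homotopy category is $A$. This ring acts faithfully on $\mH^0(X)$. That gives (1), and (2) follows. For (3), the map $f$ sends a generator of $\mH^0(X)$ to a generator of $\mH^0(X')$, and these have the same twist. So (1) applies to the bimodule map $[\dif,f]$.
\end{proof}

\begin{prop}\label{prop:slide}
Let $X=\cS(\beta)$, and let $Y$ be a bounded complex of equivariant $(A',A)$-bimodules. Take weights $w$ at the top of $\beta$ and $w'$ at the bottom. Form $\Tor^{A\otimes A'}(X,Y)$ termwise, with the differential
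\[
d_X+d_Y+\iota_w+\iota'_{w'}.
\]
Up to an $A\otimes A'$-linear equivariant isomorphism, its homology depends only on the sums $w_i+w'_{i'}$.
\end{prop}

\begin{proof}
Consider the bigraded algebra $\cE^{n,k}=\bigoplus_j\Ext^n(X^j,X^{j+k})$, with total degree $n+k$ and differential $[d_X,-]$. It acts on the $\Tor$ groups. Composition with $X$ is exact on bimodules, so it acts on $\Ext$ groups, and up to homotopy it has an inverse. Therefore the cohomology of $\cE$ is the same as for the complex $A$. That is, it lies in $k=0$, and the left action identifies it with $\Ext_{A\otimes A}(A,A)$.

In particular, $\iota'_{i'}$ is cohomologous to $\iota_v$ for some $v\in\Der(A)$. Compose with the maps $\gamma$ and $\gamma'$ of Proposition \ref{prop:braid}(2). On $A_\beta$ there are no homotopies, and $\iota'_{i'}=\iota_i$. Hence a nonzero polynomial kills $v-\xi_i$ in $\Ext^1(A_\beta,A_\beta)\cong\Der(A)$, and $v=\xi_i$.

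Two differentials with the same sums thus differ by a class $c=[d_X,F_1]$, where $F_1\in\cE^{1,-1}$. This class is supercentral, has square zero, and is killed by $\dif$. Define a second differential on $\cE$ by
\[
\mathfrak d(Z)=d_XZ-(-1)^{|Z|}Z(d_X+c).
\]
Filtering by $n$ shows that $(\cE^{\geq l,\bullet},\mathfrak d)$ has no cohomology in total degree less than $l$.

The cycle $\mathfrak d(1+F_1)=-F_1c$ has degree $1$ and lies in $\cE^{\geq2,\bullet}$. It equals $\mathfrak dF_2$ for some $F_2\in\cE^{\geq2,\bullet}$ of degree $0$. The element $F=1+F_1-F_2$ is unipotent and satisfies $d_XF=F(d_X+c)$. It commutes with $d_Y$ and with the left and right actions, so it is an isomorphism between the two complexes.

Finally, $\dif(F)$ is a $\mathfrak d$-cycle of degree $0$ in $\cE^{\geq1,\bullet}$, and hence a boundary. So $F$ is equivariant on homology.
\end{proof}

Since $c$ has internal degree $2$, we may take the component of $F$ in $\Ext^n$ to have internal degree $2n$. Then $F$ preserves the bigrading defined next.

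\section{Main theorem}\label{sec:main}

\subsection{Construction}

Let $\beta$ be a colored braid word whose top and bottom colors are both $a_1,\dots,a_r$. Let $X=\cS(\beta)$ and $w\in\Z^r$. Place $\HH_n(X^j)$ in $t$-degree $j-n$, and raise its $q$-degree by $2n$. The topological differential $d_t$ and the weighted Cautis differential $\iota_w$ both have $t$-degree $1$ and $q$-degree $0$. Both commute with $\dif$.

\begin{defn}
Put
\[
\mC'(\beta;w)=q^{-\sum_ia_i}\,\mH\big(\HH(X),d_t+\iota_w\big),\qquad
\mC^\dif(\beta;w)=\big(\mC'(\beta;w)/\mathrm{torsion}\big)\otimes\Fp,
\]
and let $\mH^\dif_/(\beta;w)$ be the slash cohomology of $\mC^\dif(\beta;w)$, taken in each $t$-degree. When $w$ is omitted, it is $(1,\dots,1)$, as in \cite[Definition 6.1]{QRSW}.
\end{defn}

The last part of the definition is justified by the following lemma.

\begin{lem}
We have $\dif^p=0$ on $\mC^\dif(\beta;w)$.
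\end{lem}

\begin{proof}
Since $\dif^k(x)=k!\,x^{k+1}$, the Leibniz rule shows that the operators $\dif^k/k!$ preserve $A$, the terms of $T^+_{a,b}$, their duals and their compositions. Compute $\HH$ with the bar complex $X^j\otimes A^{\otimes\bullet}$, which is torsion-free. There $\dif$ commutes strictly with the bar differential, with $d_t$, and with the cap products by the $\xi_i$. Hence so does $\dif^p/p!$, and this operator acts on $\mC'(\beta;w)$.
\end{proof}

\subsection{Invariance}

Bimodule maps and bimodule homotopies supercommute with $\iota_w$. By Corollary \ref{cor:rigid}(2), multiplication by $e_1(P_i)$ on $\mC'(\beta;w)$ therefore depends only on the link component $c$ containing the $i$th strand. Call this operator $\epsilon_c$. All isomorphisms below commute with the $\epsilon_c$.

\begin{prop}\label{prop:markov1}
The bigraded $H'$-module $\mC'(\beta;w)$ depends on $w$ only through the total weights. When these are fixed, it is invariant under braid relations and under the move $\beta_1\beta_2\leftrightarrow\beta_2\beta_1$.
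\end{prop}

\begin{proof}
Invariance under braid relations follows from Proposition \ref{prop:braid}(3) and Corollary \ref{cor:rigid}(3). For the rest, combine (H3) with Proposition \ref{prop:slide}. Taking $Y=A$ moves any amount of weight from position $i$ to position $i'$. Taking $X=\cS(\beta_1)$ and $Y=\cS(\beta_2)$, and moving all weights to the bottom of $\beta_1$, gives the last move.
\end{proof}

We turn to stabilization. Let $a=a_r$ and $T=T^\pm_{a,a}$, with variables $P_1,P_2,Q_1,Q_2$ as in Definition \ref{def:rickard}. The complex $T$ occupies $a+1$ consecutive degrees. The highest is $\tau=a$ for the positive crossing, and $\tau=0$ for the negative one. For a term $M$ of $X$ and a bimodule $N$ on two strands of color $a$, put
\[
M*N=(M\boxtimes A_a)\otimes(1\boxtimes N).
\]

\begin{lem}\label{lem:depth}
The complex $\HH(M*T)$, with the differential induced from $T$, has cohomology only in degree $\tau$.
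\end{lem}

\begin{proof}
We ignore the other gradings. Closing the last strand replaces the term $C_j$ by its Koszul complex on $P_2-Q_2=W(U-V)$. The coefficients of $P_1U-Q_1V$ form a regular sequence, because $\Z[P_1,U]$ and $\Z[Q_1,V]$ are free over $A_{2a-j}$. By \eqref{eq:ladder}, we may therefore use the Koszul complex of $\Z[P_1,Q_1,U,V,W]$ on the coefficients of
\[
W(U-V)\qquad\text{and}\qquad P_1U-Q_1V=(P_1-Q_1)U+Q_1(U-V).
\]
Division by the monic polynomial $W$ is an invertible change of basis. It turns the first list into $U-V$ and $j$ zeros. Subtracting $Q_1(U-V)$ and dividing by $U$ turns the second list into $P_1-Q_1$ and $a-j$ zeros. So the complex is quasi-isomorphic to a sum of shifted copies of $\Z[P_1,U,W]$, on which $Q_1=P_1$.

Since $\Z[U,W]$ is free over $\Z[P_2]$, it follows that $\HH(M*C_j)$ is a sum of copies of $\HH(M)\otimes\Z[P_2]$. Thus the $a$ coefficients $f_1,\dots,f_a$ of $P_2-P_1$ form a regular sequence on every term of the complex $Z=\HH(M*T)$.

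On the other hand, $P_2=Q_2$ on $Z$. By Corollary \ref{cor:rigid}(2), each $f_k$ is null-homotopic on $Z$, through a homotopy which is linear over $\Z[P_1,P_2]$. Hence $Z/f_1$ is quasi-isomorphic to $\mathrm{Cone}(f_1)\cong Z\oplus Z[1]$, and the other $f_k$ remain regular and null-homotopic on $Z/f_1$. By iteration, $\mH^j(Z)$ is a summand of $\mH^{j-a}(Z/(f_1,\dots,f_a))$. This group vanishes for $j<\tau$, because $Z$ begins in degree $\tau-a$.
\end{proof}

\begin{prop}\label{prop:markov2}
Let $\beta\mathrm I$ be $\beta$ with a new strand of color $a=a_r$, and let $c$ be the component of the $r$th strand. Then
\[
\mC'\big((\beta\mathrm I)\sigma_r^{\pm1};w_1,\dots,w_{r+1}\big)\cong q^{\pm(a-a^2)}\,\mC'\big(\beta;w_1,\dots,w_{r-1},w_r+w_{r+1}\big),
\]
where $\dif$ is twisted by $\pm2a\epsilon_c$ on the right.
\end{prop}

\begin{proof}
Consider the double complex $\K(M*T)$. Its total homology is $\HH(M*\mH^0(T))$, because the natural equivariant maps $\mH^0(T^+)\to T^+$ and $T^-\to\mH^0(T^-)$ are quasi-isomorphisms. The inclusion of its last column induces a map
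\[
\HH_n(M*T^\tau)\longrightarrow\HH_{n-\tau}(M*\mH^0(T)).
\]
This map is natural in $M$, and commutes with $\dif$ and with every $\iota_i$. By Lemma \ref{lem:depth}, the spectral sequence of the double complex is concentrated in the last column on its second page. So the map, extended by zero, is a quasi-isomorphism from the complex $\HH(M*T)$.

Letting $M$ run over the terms of $X$, we obtain an equivariant chain map
\[
\big(\HH(X*T),d_t+\iota_w\big)\longrightarrow q^{2\tau}\big(\HH(X*\mH^0(T)),d_t+\iota_w\big).
\]
Filter both sides by the degree in $X$ minus the Hochschild degree. The associated graded map is the quasi-isomorphism above, so this map is a quasi-isomorphism as well.

By Proposition \ref{prop:braid}(1), $\mH^0(T)$ is $q^{\mp a^2}$ times the permutation bimodule $A_\sigma$, twisted by $\pm a(e_1(P_1)+e_1(P_2))$. Let $P$ and $Q$ be the last top and bottom variables of $M$. Then $M*A_\sigma=M\otimes\Z[G]$, where the last two top variables are $(P,G)$ and the last two bottom variables are $(G,Q)$. Write $\theta_r$ and $\theta_{r+1}$ for the two families of Koszul generators, so that
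\[
\delta\theta_r=P-G,\qquad\delta\theta_{r+1}=G-Q.
\]
Let $\theta$ be the last family of generators in $\K(M)$. Define chain maps
\begin{align*}
\varphi&\colon\K(M*A_\sigma)\to\K(M),&&G\mapsto P,\quad\theta_r\mapsto0,\quad\theta_{r+1}\mapsto\theta,\\
\psi&\colon\K(M)\to\K(M*A_\sigma),&&\theta\mapsto\theta_r+\theta_{r+1}.
\end{align*}
The map $\varphi$ is equivariant. It is a quasi-isomorphism because $P-G$ is a regular sequence. Since $\varphi\psi=1$, the two maps are inverse on homology. They commute with $\iota_i$ for $i<r$, and the formulas give
\[
\varphi\,\iota_{r+1}=\iota_r\,\varphi,\qquad\iota_r\,\psi=\psi\,\iota_r.
\]
Thus \emph{both} $\iota_r$ and $\iota_{r+1}$ correspond to $\iota_r$ on $\HH(M)$.

The twist becomes $\pm2a\epsilon_c$. The new strand adds $q^{-a}$ to the normalization, so the total shift is $q^{2\tau\mp a^2-a}=q^{\pm(a-a^2)}$.
\end{proof}

\begin{thm}\label{thm:main}
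The bigraded $H'$-module $\mC'(\beta;w)$, the bigraded $H$-module $\mC^\dif(\beta;w)$ and the slash cohomology $\mH^\dif_/(\beta;w)$ depend only on the colored, oriented, framed closure of $\beta$ and on the total weights of its components. In particular, with all total weights equal to $1$, they are invariants of colored, oriented, framed links.
\end{thm}

\begin{proof}
Let $a_c$ be the color of the component $c$, and let $f_c$ be its self-writhe, which is its blackboard framing. Shift $\mC'(\beta;w)$ by $q^{\sum_cf_c(a_c^2-a_c)}$, and twist it by $-\sum_c2a_cf_c\epsilon_c$. By Propositions \ref{prop:markov1} and \ref{prop:markov2}, the result and its operators $\epsilon_c$ are unchanged by Markov moves which preserve the total weights. By Markov's theorem, they are invariants of the oriented link with its colors and total weights. Undoing the shift and the twist uses only the framing. The other two objects are determined by $\mC'(\beta;w)$.
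\end{proof}

\begin{cor}\label{cor:compare}
Suppose that every component of the closure of $\beta$ consists of $n$ strands, with $p\nmid n$. Then $\mC^\dif(\beta)$ is the link invariant with total weights $1$.
\end{cor}

\begin{proof}
Let $w$ have total weights $1$. By Proposition \ref{prop:markov1}, $\mC'(\beta)\cong\mC'(\beta;nw)$. After inverting $n$, multiplication by $n^k$ on $\HH_k$ is an equivariant isomorphism between the complexes for $nw$ and for $w$.
\end{proof}

\subsection{Relation to the colored Jones polynomial}

Normalize the Jones polynomial by $q^2\Jones(L_+)-q^{-2}\Jones(L_-)=(q-q^{-1})\Jones(L_0)$, with value $q+q^{-1}$ on the unknot. For a colored framed link, $\Jones$ is the value of its cable with Jones--Wenzl idempotents inserted. This is the normalization of \cite[Section 6.3]{QRSW}.

\begin{prop}\label{prop:euler}
If all total weights are positive, then $\mC^\dif(\beta;w)$ is finite-dimensional. Its graded Euler characteristic, and that of $\mC'(\beta;w)$, is $\Jones(\widehat\beta)$. Hence the Euler characteristic of $\mH^\dif_/(\beta;w)$ is $\Jones(\widehat\beta)$ modulo $1+q^2+\dots+q^{2p-2}$.
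\end{prop}

\begin{proof}
Each $q$-degree of $\mC'(\beta;w)$ is finitely generated, so we may work over $\Q$. Rescaling $w$ as in Corollary \ref{cor:compare} and redistributing it, we may assume that every $w_i$ is positive. It is enough to show that $\mH(\HH(M),\iota_w)$ is finite-dimensional for each term $M$ of $X$.

Let $f$ be a power sum in all the variables of $R$. It acts equally on the two sides of $M$. Write $f-f'=\sum_kg_k\cdot(y_k-y_k')$ in $A\otimes A$. Multiplication by $\omega=\sum_kg_k\theta_k$ then anticommutes with $\delta$, and $[\iota_w,\omega]$ acts on $\HH(M)$ as $\sum_iw_i\xi_i(f)$. So the finitely generated $A$-module $\mH(\HH(M),\iota_w)$ is killed by the polynomials
\[
\sum_iw_i\sum_{x\text{ root of }P_i}x^k,\qquad k\geq2.
\]
At a common complex zero of these polynomials, the weights of the roots with a given nonzero value add up to zero, by Vandermonde. As the weights are positive, the origin is the only common zero. This proves finiteness.

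The Euler characteristic equals that of $q^{-\sum a_i}\HH(X)$, which we denote by $\chi(X)$. The function $\chi$ is additive, homotopy invariant and cyclic. On uncolored braids it is a link invariant, by Propositions \ref{prop:markov1} and \ref{prop:markov2}. It satisfies the skein relation, since $[T^+]=q^{-3}[B]-q^{-3}$ and $[T^-]=q[B]-q^3$. Its value on the unknot is $q^{-1}(1-q^4)/(1-q^2)$. Hence it is $\Jones$.

In general, let $\Pi$ be the graded rank of $R$ over $A$. Corollary \ref{cor:cable} gives
\[
\Pi\,\chi(X)=\chi(X\otimes m\otimes s)=\chi\big(\cS(\widetilde\beta)\otimes s\otimes m\big).
\]
By Soergel's theorem \cite{So}, the split Grothendieck ring of Soergel bimodules is the Hecke algebra. The class of $s\otimes m=R\otimes_AR$ is the Kazhdan--Lusztig element of the longest element of $S_{a_1}\times\dots\times S_{a_r}$. In our normalization this is $\Pi e$, where $e$ is the idempotent of the parabolic subalgebra on which positive crossings act by $q^{-1}$. The image of $e$ in the Temperley--Lieb algebra is the product of the Jones--Wenzl idempotents. Thus $\chi(X)=\Jones(\widehat\beta)$.
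\end{proof}

\section{Example: a Hopf link}\label{sec:hopf}

In this section all colors are $1$. We show that the total weights cannot be dropped from Theorem \ref{thm:main}.

Let $R=\Z[x_1,x_2]$ and $w=(1,n)$, with $n\geq1$. We have $B=R[x_1']/((x_1'-x_1)(x_1'-x_2))$ and $x_1+x_2=x_1'+x_2'$. It follows that $\HH(B)$ is the exterior algebra over $R$ on $\omega_1=\theta_1+\theta_2$ and $\omega_2=(x_1'-x_2)\theta_1$. On these generators,
\begin{equation}\label{eq:omega}
\iota_w(\omega_1)=x_1^2+nx_2^2,\qquad\iota_w(\omega_2)=(x_1-x_2)x_1^2.
\end{equation}

\begin{rem}
The effect of stabilization can be seen directly from \eqref{eq:omega}. For the braid $\sigma_1^{-1}$, the image of $d_t$ in $\HH_0(B)=R$ is the ideal $(x_1-x_2)$. So the part of $\mC'(\sigma_1^{-1})$ in $t$-degree $0$ is a shift of $\Z[x]/(2x^2)$, whereas the one-strand braid gives $\Z[x]/(x^2)$. This contradicts \cite[Proposition 4.8]{QRSW}, whose proof discards the summand of the Cautis differential belonging to the new strand. Similarly, Theorem \ref{thm:main} gives $q^{-1}\Z[x]/(3x^2)$ for $\sigma_1\sigma_2^{-1}$, which closes to the unknot with framing $0$.
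\end{rem}

Passing to the free part removes this torsion, but it does not remove the dependence on the weights.

\begin{prop}\label{prop:counter}
The braids $\beta=\sigma_1^2$ and $\beta'=\sigma_1^2\sigma_2\sigma_3^{-1}\sigma_4\sigma_5^{-1}$ close to the same oriented framed link. For every odd prime $p$, the slash cohomologies $\mH^\dif_/(\beta)$ and $\mH^\dif_/(\beta')$ are not isomorphic.
\end{prop}

\begin{proof}
Both closures are the positive Hopf link with framings $(0,0)$. The strand counts are $(1,1)$ and $(1,5)$. By Theorem \ref{thm:main}, we must compare $\mC^\dif(\sigma_1^2;1,n)$ for $n=1$ and $n=5$.

The complex $\cS(\sigma_1^2)$ is a shift of $B\otimes B\to B\oplus B\to R$. Here $B\otimes B=B[y]/((y-x_1)(y-x_2))$, and the first map is given by $y\mapsto x_1$ and $y\mapsto x_1'$. The two polynomials in \eqref{eq:omega} form a regular sequence, and so do $x_1^2$ and $nx_2^2$. Thus the $\iota_w$-homology of every term lies in Hochschild degree $0$. For $B$ it is
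\[
N_n=R/\big(x_1^2+nx_2^2,\ (x_1-x_2)x_1^2\big).
\]
In $t$-degree $0$, the module $\mC'(\sigma_1^2;1,n)$ is therefore the kernel of $y\mapsto x_1$ on $N_n[y]/((y-x_1)(y-x_2))$. This kernel is free over $N_n$ on $y-x_1$, and
\[
\dif(y-x_1)=(y+x_1)(y-x_1)=(x_1+x_2)(y-x_1).
\]
So it is a shift of $N_n$, twisted by $x_1+x_2$.

Modulo torsion, $N_n$ has basis $1,x_1,x_2,x_1x_2,x_2^2,x_2^3$, with $x_1^2=-nx_2^2$ and $x_1x_2^2=x_2^3$. The twisted operator acts by
\begin{gather*}
1\mapsto x_1+x_2,\qquad x_1\mapsto x_1x_2-2nx_2^2,\qquad x_2\mapsto x_1x_2+2x_2^2,\\
x_1x_2\mapsto2(1-n)x_2^3,\qquad x_2^2\mapsto4x_2^3,\qquad x_2^3\mapsto0.
\end{gather*}
Hence
\begin{gather*}
\dif^2(1)=2x_1x_2+2(1-n)x_2^2,\qquad\dif^3(1)=12(1-n)x_2^3,\\
\dif^2(x_1)=(2-10n)x_2^3,\qquad\dif^2(x_2)=(10-2n)x_2^3.
\end{gather*}

Let $p\geq5$. Since $\dif^4=0$, there is no free summand, and the module is its own slash cohomology. The operator $\dif^3$ vanishes for $n=1$, while $\dif^3(1)=-48x_2^3\neq0$ for $n=5$.

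Let $p=3$. For $n=1$, the operator $\dif^2$ has rank $2$ on a space of dimension $6$. The module is then free, and its slash cohomology is zero. For $n=5$, the rank is $1$, and the slash cohomology is not zero.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{QRSW2}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem[Ca]{Ca} S.~Cautis, \emph{Remarks on coloured triply graded link invariants}, Algebr. Geom. Topol. 17 (2017).

\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. 148 (2012).

\bibitem[GR]{GR} A.~Gu\'erin and F.~Roz, \emph{Symmetries of colored Khovanov--Rozansky homology}, arXiv:2610.13210.

\bibitem[Ho]{Ho} M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links}, arXiv:1505.08148.

\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

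\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, J. Knot Theory Ramifications 25 (2016).

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Positive half of the Witt algebra acts on triply graded link homology}, Quantum Topol. 7 (2016).

\bibitem[LT]{LT} D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. 56 (2007).

\bibitem[Ma]{Ma} L.~Marino, \emph{Computing the symmetric $\mathfrak{gl}_1$-homology}, arXiv:2309.16371.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[QRSW]{QRSW} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{A categorification of the colored Jones polynomial at a root of unity}, arXiv:2111.13195.

\bibitem[QRSW2]{QRSW2} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Colored Khovanov homology theories at prime roots of unity}, arXiv:2610.01122.

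\bibitem[QS]{QS} Y.~Qi and J.~Sussan, \emph{On some $p$-differential graded link homologies}, arXiv:2009.06498.

\bibitem[QRS]{QRS} H.~Queffelec, D.~E.~V.~Rose and A.~Sartori, \emph{Annular evaluation and link homology}, arXiv:1802.04131.

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{Symmetric Khovanov--Rozansky link homologies}, arXiv:1801.02244.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.

\bibitem[So]{So} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

\end{thebibliography}

\end{document}
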